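\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}

\title{The Generic Polynomial Evaluation Problem\\ over an Infinite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a polynomial of degree $d\geq 2$ in $n$ variables and let
$N=\binom{n+d}{d}$. How many multiplications may be needed to compute $f$
if linear combinations are free? A count of parameters gives a lower bound
of order $\sqrt N$, and Lovett matched this bound up to a factor
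$(nd)^{O(1)}$.

We determine the answer up to an absolute constant, for all $n$ and $d$ and
over every infinite field. Its order is $\sqrt N$ if $d$ is even and
$\sqrt{N(1+n/(2^d\sqrt d))}$ if $d$ is odd. In characteristic zero we also
show that the count is not exact: for $d\geq3$ and large $N$ a generic
polynomial needs at least $(1+c/\log N)\sqrt N$ multiplications. For $n=1$
this improves the lower bound of Paterson and Stockmeyer.\bigskip

\noindent
{\bf Keywords:} Polynomial evaluation, nonscalar complexity, dominant
morphisms, Grassmannians.
\end{abstract}

\section{Introduction}

When a polynomial is evaluated at large matrices or at encrypted data, a
product of two intermediate results costs much more than a linear
combination. It is then natural to count only these nonscalar
multiplications, and this count is one of the basic measures of algebraic
complexity theory. General accounts can be found in the book by
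B\"urgisser, Clausen and Shokrollahi~\cite{bcs} and in the survey by Chen,
Kayal and Wigderson~\cite{ckw}.

Let $\F$ be an infinite field. Write $\cP_e$ for the space of polynomials of
degree at most $e$ in $x_1,\dots,x_n$, and $N_e=\binom{n+e}{e}$ for its
dimension. A {\em program} of length $m$ is a sequence of vector spaces
\begin{equation}\label{program}
V_0=\cP_1,\qquad V_j=V_{j-1}+\F\,p_jq_j,\qquad p_j,q_j\in V_{j-1}
\quad(1\leq j\leq m).
\end{equation}
It computes the elements of $V_m$. The complexity $M(f)$ is the least length
of a program which computes $f$.

\begin{prob}\label{problem}
Find the order of magnitude of
$$
M(n,d)=\max\{M(f)\mid f\in\cP_d\}
$$
as a function of both $n$ and $d$. Is the number of coefficients of $f$ the
only obstruction to a short program?
\end{prob}

Throughout, $d\geq2$ and $N=N_d$. A program of length $m$ contains about
$m^2+2nm$ constants, and so $M(n,d)$ has order at least $\sqrt N$
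\cite{ckw,hy}. For one variable this argument is due to Paterson and
Stockmeyer~\cite{ps}, who proved
$$
\sqrt d-O(1)\leq M(1,d)\leq\sqrt{2d}+O(\log d).
$$
Jarlebring and Lorentzon~\cite{jl} showed that the complex polynomials in one
variable with $M(f)\leq m$ form a set of dimension exactly $m^2$ when
$m\geq3$. Thus a more careful count of parameters cannot improve the lower
bound by more than an additive constant. For arbitrary $n$ and $d$ the best
upper bound known to us is Lovett's estimate
$M(n,d)\leq\sqrt N\,(nd)^{O(1)}$, valid over any field~\cite{lo}.

Our main result (Theorem~\ref{main}) closes the gap left by Lovett. It gives
the order of $M(n,d)$ with constants independent of $n$, $d$ and $\F$. There
is exactly one further obstruction, and it matters only if $d$ is odd and $n$
is exponentially large in $d$. For fixed $d$ the exponent of $n$ can also be
obtained by standard homogenization, and we do not claim it as new. The
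point is the uniformity in both parameters. Our second result
(Theorem~\ref{main2}) is a lower bound which exceeds the parameter count
already in one variable.

The approach is borrowed from the work of Rosenthal and Wang on the
multiplicative inverse eigenvalue problem~\cite{rw}. They view a solvability
question as a question about the image of a morphism. They prove generic
solvability by checking a rank condition at one specially constructed point.
They then compactify in a Grassmannian, where the projective dimension
theorem forces solutions to exist. For Theorem~\ref{main} our special points
are tuples of monomials. They give only a fixed fraction of the required
rank, and a group action supplies the rest. For Theorem~\ref{main2} we take
the rank condition given by the Dominant Morphism Theorem, extend it to a
compactification, and use the projective dimension theorem to reach a point
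where it fails. These arguments do not cover finite fields, and we have not
tried to optimize constants.

\section{Preliminaries}

This section fixes notation and lists the known facts used below. A property
is {\em generic} if it holds on a nonempty Zariski open set. The product $AB$
of two spaces of polynomials is the span of all products of their elements.
The constants in $O(\cdot)$ and $\asymp$ are absolute. We put
$$
a=\lceil d/2\rceil,\qquad b=\lfloor d/2\rfloor,\qquad
T=T(n,d)=\sqrt{N_d}+\frac{N_d}{N_b}.
$$

In~\eqref{program} the space $V_j$ has the $n+j+1$ generators
$1,x_1,\dots,x_n,p_1q_1,\dots,p_jq_j$. Write each $p_j$, each $q_j$ and the
output as a linear combination of the available generators. Sending the
coefficients to the output defines the {\em evaluation map}
\begin{equation}\label{phi}
\Phi:\F^D\longrightarrow\cP_{2^m},\qquad D=m^2+2(n+1)m+n+1.
\end{equation}
It is a polynomial map, and its image is $\{f\mid M(f)\leq m\}$. Since $\F$
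is infinite, a polynomial map onto $\F^N$ needs at least $N$ arguments.

The following facts are in Hartshorne~\cite[Lemma III.10.5, Exercise II.3.22,
Theorems I.7.2 and II.4.9]{ha}. Part (a) is the direction of the Dominant
Morphism Theorem which we need, and (c) is the projective dimension theorem.

\begin{pr}\label{geometry}
Let $\F$ be algebraically closed and let $\phi:X\to Y$ be a dominant morphism
of irreducible varieties.
\begin{enumerate}
\item[(a)] In characteristic zero the Jacobian of $\phi$ is onto at a generic
point of $X$.
\item[(b)] Every nonempty fiber of $\phi$ has dimension at least
$\dim X-\dim Y$.
\item[(c)] A closed cone of codimension less than $k$ in a vector space
contains a nonzero vector of every $k$-dimensional linear subspace.
\item[(d)] The projection along a projective variety maps closed sets to
closed sets.
\end{enumerate}
\end{pr}

We also need the numbers $w_i=4^{-i}\binom{2i}{i}$. They satisfy
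\begin{equation}\label{weights}
\sum_{i\geq0}w_it^i=(1-t)^{-1/2},\qquad
(4i+1)^{-1/2}\leq w_i\leq(i+1)^{-1/2},
\end{equation}
where the inequalities follow by induction from
$w_{i+1}/w_i=(2i+1)/(2i+2)$. They occur in the following classical properties
of the Legendre polynomials $P_k$, see~\cite[Chapter 6]{aar}.

\begin{pr}\label{legendre}
One has $P_k(1)=1$, $P_k'(1)=k(k+1)/2$ and
$$
P_k\Bigl(\frac{z+z^{-1}}2\Bigr)=\sum_{i=0}^kw_iw_{k-i}z^{2i-k}.
$$
A product of Legendre polynomials of total degree $d$ is a linear
combination, with nonnegative coefficients, of the $P_k$ with
$k\equiv d\pmod2$.
\end{pr}

Finally let $V\subset\F[t]$ have dimension $r$, where $\F$ has characteristic
zero. At any point the nonzero elements of $V$ have exactly $r$ distinct
orders of vanishing. The Wronskian of a basis of $V$ is a nonzero polynomial,
and outside its zeros these orders are $0,1,\dots,r-1$.

\section{New Results}

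We begin with the solution of Problem~\ref{problem}.

\begin{theorem}\label{main}
There is an absolute constant $K$ such that over every infinite field, for
all $n\geq1$ and $d\geq2$,
$$
\frac1{14}\,T(n,d)\leq M(n,d)\leq K\,T(n,d),\qquad
T(n,d)=\sqrt{\binom{n+d}{n}}
+\frac{\binom{n+d}{n}}{\binom{n+\lfloor d/2\rfloor}{n}}.
$$
\end{theorem}

The upper bound rests on two propositions. The first says that pairwise
products which span a fixed fraction of every invariant quotient will soon
span everything. For sums of independently chosen subspaces, arguments of
this type are due to {\AA}dlandsvik~\cite{ad}, Nenashev~\cite{ne}, and
Taveira Blomenhofer and Casarotti~\cite{bc}. We adapt their idea to $s^2$
vectors which depend on only $s$ points.

\begin{pr}\label{fill}
Let $\F$ be algebraically closed, $k$ a positive integer and $0<\eta\leq1$.
Let $\Omega$ be an irreducible variety, $Q$ a vector space of dimension at
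most $k^2$, and $\mu:\Omega\times\Omega\to Q$ a morphism. Let a group $\cG$
act on $\Omega$ by automorphisms and on $Q$ linearly, with
$\mu(g\omega,g\omega')=g\mu(\omega,\omega')$.

Assume that for every invariant subspace $C\neq Q$ there are
$\omega_1,\dots,\omega_k$ such that the vectors $\mu(\omega_i,\omega_j)$ span
a subspace of $Q/C$ of dimension at least $\eta\dim Q/C$. Then for some
$s\leq6k/\eta$ and generic $(\omega_1,\dots,\omega_s)\in\Omega^s$ the vectors
$\mu(\omega_i,\omega_j)$ span $Q$.
\end{pr}

\begin{proof}
Take a generic point of $\Omega^s$ and put $I=\{1,\dots,s\}$. For $J\subset I$
let $W_J$ be the span of the $\mu(\omega_i,\omega_j)$ with $i,j\in J$. Its
dimension $F(|J|)$ depends only on $|J|$. Put $\delta_s=F(s)-F(s-1)$, and
abbreviate $J\setminus\{i\}$ to $J-i$.

Let $s\geq2k+2$. The $(k+1)^2$ vectors $\mu(\omega_i,\omega_j)$ with
$i\leq k+1<j\leq2k+2$ are linearly dependent over the function field of
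$\Omega^s$. So one of them is generically a combination of the others, and
none of the others involves both of its indices. By permuting the indices we
get
\begin{equation}\label{sum}
W_I=W_{I-i}+W_{I-j}\qquad\text{for all }i\neq j.
\end{equation}
Since $W_{I-i}\cap W_{I-j}\supset W_{I-i-j}$, it follows that
$\delta_s\leq\delta_{s-1}$. If equality holds, then
\begin{equation}\label{cap}
W_{I-i}\cap W_{I-j}=W_{I-i-j}\qquad\text{for all }i\neq j.
\end{equation}

Suppose that $\delta_s=\delta_{s-1}$ and let $C=\bigcap_{j\in I}W_{I-j}$. This
defines a rational map from $\Omega^s$ to a Grassmannian. By~\eqref{cap} we
have $C=\bigcap_{j\neq i}W_{I-i-j}$ for every $i$, so the map does not depend
on $\omega_i$. As $\Omega$ is irreducible, the map is constant. It is also
equivariant, and therefore $C$ is an invariant subspace. Each $W_{I-j}$ has
codimension $\delta_s$ in $W_I$, whence
\begin{equation}\label{small}
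\dim W_I/C\leq s\delta_s.
\end{equation}

Assume that $r=\dim Q/C$ is positive. Let $\bar F$ be the analogue of $F$ in
$Q/C$. Equation~\eqref{sum} passes to the quotient, so the increments
$\bar F(t)-\bar F(t-1)$ do not increase for $t\geq2k+1$. The increment at $s$
is $\delta_s$, because $C\subset W_{I-i}$. Hence
$$
\bar F(s)\geq\bar F(2k)+(s-2k)\delta_s\geq\eta r+(s-2k)\delta_s.
$$
Here we used the hypothesis and the fact that the generic rank is at least
the rank at any special point. Now~\eqref{small} gives
$\eta r\leq2k\delta_s$, while $\bar F(s)\leq r$ gives $(s-2k)\delta_s\leq r$.
Thus $s\leq2k+2k/\eta\leq4k/\eta$.

Put $s_1=\lceil4k/\eta\rceil$. We have shown that for every $s>s_1$ either
$\delta_s<\delta_{s-1}$ or $W_I=Q$. Moreover
$\delta_{s_1}\leq k^2/(s_1-2k)\leq k/2$. The nonnegative integers $\delta_s$
therefore cannot decrease $k$ more times, and $W_I=Q$ for some
$s\leq s_1+k\leq6k/\eta$.
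\end{proof}

The second proposition provides the special points. We identify $\cP_e$ with
the forms of degree $e$ in $x_0,\dots,x_n$ by setting $x_0=1$, and we identify
monomials with their exponent vectors. Put
$$
h=2\quad\text{if }n\geq2d^2,\qquad\qquad
h=\lfloor d/12\rfloor\quad\text{if }n<2d^2.
$$
Call a monomial in $x_0,\dots,x_n$ {\em regular} if all its exponents are
smaller than $h$.

\begin{pr}\label{cover}
There is an absolute constant $n_0$ such that the following holds for
$n\geq n_0$. For every set $\Gamma$ of regular monomials of degree $d$ there
are sets $\cA$ and $\cB$ of monomials of degrees $a$ and $b$, each of size at
most $1000\,T$, such that at least $|\Gamma|/100$ elements of $\Gamma$ are
products of an element of $\cA$ and an element of $\cB$.
\end{pr}

\begin{proof}
For $e\in\{a,b\}$ we will assign probabilities $\pi(\alpha)$ to the regular
monomials of degree $e$ in such a way that
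\begin{equation}\label{pi}
\sum_{|\alpha|=e}\pi(\alpha)\leq2T,\qquad
\sum_{\substack{\alpha+\beta=\gamma\\|\alpha|=a}}\pi(\alpha)\pi(\beta)
\geq\frac1{60}
\end{equation}
for every regular $\gamma$ of degree $d$. This is enough. Indeed, form $\cA$
and $\cB$ by independent choices with these probabilities. Different
factorizations of $\gamma$ give independent events, so $\gamma$ is covered
with probability at least $1-\exp(-1/60)\geq1/61$. By Markov's inequality
$|\cA|+|\cB|>1000\,T$ has probability at most $1/250$. Since
$1/61-1/250>1/100$, averaging over $\Gamma$ gives the required sets.

\medskip\noindent{\em Case 1: $n\geq2d^2$.}
The regular monomials of degree $e\leq d$ are the $R_e=\binom{n+1}{e}$
squarefree ones, and
\begin{equation}\label{squarefree}
\frac{R_e}{N_e}=\prod_{i=0}^{e-1}\frac{n+1-i}{n+1+i}
\geq1-\frac{e(e-1)}{n+1}\geq\frac12.
\end{equation}
Take $\pi(\alpha)=\min(1,T/R_e)$. The first condition in~\eqref{pi} is clear.
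We have
$$
\binom da R_d=R_a\binom{n+1-a}{b}
\geq R_aR_b\Bigl(1-\frac{ab}{n+1}\Bigr)\geq\frac{R_aR_b}2.
$$
So the second sum in~\eqref{pi} is at least $\min(R_a,T)\min(R_b,T)/(2N)$.
Each of $T^2$, $TR_a$, $TR_b$ and $R_aR_b$ is at least $N/4$. This follows
from~\eqref{squarefree}, the definition of $T$, and $N\leq N_aN_b$. The sum is
therefore at least $1/8$.

\medskip\noindent{\em Case 2: $n<2d^2$.}
If $n_0$ is large, then so is $d$. Let $\|\cdot\|$ be the Euclidean norm and
put
$$
w(\alpha)=\prod_{i=0}^nw_{\alpha_i},\qquad
H_e=\sum_{|\alpha|=e}w(\alpha),\qquad\sigma^2=d+\frac{d^2}n,
$$
where $H_e$ is a sum over all monomials of degree $e$. For regular $\alpha$ of
degree $e\in\{a,b\}$ take
$$
\pi(\alpha)=\sqrt N\;\frac{w(\alpha)}{H_e}
\Bigl(1+\frac{\|\alpha\|}\sigma\Bigr).
$$
By~\eqref{weights} we have $\sum H_et^e=(1-t)^{-(n+1)/2}$. With
$\kappa=(n-1)/2$ this gives
\begin{equation}\label{H}
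\frac{H_{e+1}}{H_e}=1+\frac\kappa{e+1},\qquad N=\sum_{e=0}^dH_eH_{d-e}.
\end{equation}

We first check that $\pi(\alpha)\leq1$. The ratios in~\eqref{H} decrease, so
$N\leq(d+1)H_aH_b$. Also $H_b\leq H_a\leq(n+1)H_b$. Hence
$\sqrt N/H_e\leq2d^{3/2}$ for $e\in\{a,b\}$. Clearly
$1+\|\alpha\|/\sigma\leq2\sqrt d$. By concavity
$\log(1+\alpha_i)\geq(\alpha_i/h)\log(1+h)$, and $e\geq6h$. So~\eqref{weights}
gives $w(\alpha)\leq(1+h)^{-3}\leq(12/d)^3$. Altogether
$\pi(\alpha)\leq4\cdot12^3/d\leq1$.

Differentiating one factor $(1-t)^{-1/2}$ of the generating function twice
gives
$$
\sum_{|\alpha|=e}\frac{w(\alpha)}{H_e}\,\alpha_i(\alpha_i-1)
=\frac{3e(e-1)}{(n+1)(n+3)}.
$$
Thus the mean of $\|\alpha\|^2$ for the weights $w(\alpha)/H_e$ is
$e+3e(e-1)/(n+3)$, which is at most $\sigma^2$ for $e\leq a$. The first
condition in~\eqref{pi} follows from the Cauchy--Schwarz inequality.

For the second condition write $\prod_iP_{\gamma_i}=\sum_kc_kP_k$ as in
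Proposition~\ref{legendre}. The value and the derivative at $1$ give
$$
\sum_kc_k=1,\qquad
\sum_kc_k(2k+1)^2=1+4\sum_i\gamma_i(\gamma_i+1)\leq9\|\gamma\|^2.
$$
Substitute $(z+z^{-1})/2$ and compare the coefficients of $z^{a-b}$.
By~\eqref{weights} and Jensen's inequality,
$$
\sum_{\substack{\alpha+\beta=\gamma\\|\alpha|=a}}w(\alpha)w(\beta)
=\sum_kc_kw_{\lceil k/2\rceil}w_{\lfloor k/2\rfloor}
\geq\sum_k\frac{c_k}{2k+1}\geq\frac1{3\|\gamma\|}.
$$
All divisors of $\gamma$ are regular, and
$(1+\|\alpha\|/\sigma)(1+\|\beta\|/\sigma)\geq\|\gamma\|/\sigma$. So the
second sum in~\eqref{pi} is at least $N/(3\sigma H_aH_b)$.

It remains to show that $N\geq\sigma H_aH_b/20$. Put
$J=\lfloor\sigma/10\rfloor\leq d/10$. For $0\leq j<J$ we have $b-j\geq d/4$,
and~\eqref{H} gives
$$
\frac{H_{a+j+1}H_{b-j-1}}{H_{a+j}H_{b-j}}
=1-\frac{\kappa(a-b+2j+1)}{(a+j+1)(b-j+\kappa)}\geq1-\frac{8J}{\sigma^2}.
$$
Since $8J^2/\sigma^2<1/2$, each of the $J+1$ terms $H_{a+j}H_{b-j}$ with
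$0\leq j\leq J$ is at least $H_aH_b/2$. Their sum is at most $N$, and the
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with the lower bound. Let $m=M(n,d)\geq1$. The map~\eqref{phi},
followed by truncation at degree $d$, is onto $\cP_d$. Hence $N\leq D$. Since
$n+1\leq\min(2N/3,\sqrt{2N})$, we get $m^2+2\sqrt{2N}\,m\geq N/3$, and so
$\sqrt N\leq10m$.

Next write every polynomial as $f=f^-+f^+$, where $f^-$ consists of the terms
of degree at most $b$. Given a program~\eqref{program}, put
$y_j=(p_j^-q_j^-)^+$. Then
$$
(p_jq_j)^+=y_j+p_j^-q_j^++p_j^+q_j.
$$
By induction $f^+$ lies in the ideal $(y_1,\dots,y_m)$ for every $f\in V_m$.
Write $f^+=\sum g_jy_j$. All terms of $g_j^+y_j$ have degree at least
$2b+2>d$. Hence every $f\in\cP_d$ is the truncation at degree $d$ of an
expression
$$
f^-+\sum_{j=1}^mg_j^-\,(p_j^-q_j^-)^+.
$$
This is a polynomial map from $(\cP_b)^{3m+1}$ onto $\cP_d$. Therefore
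$N/N_b\leq3m+1\leq4m$, and $T\leq14m$.

We turn to the upper bound. We may enlarge $n_0$ whenever necessary. For
$n<n_0$ we use the method of~\cite{ps}. Let $q=\lceil\sqrt{d+1}\,\rceil$.
Compute the monomials $x^\alpha$ and $x^{q\alpha}$ for
$\alpha\in\{0,\dots,q-1\}^n$, and write
$f=\sum_\alpha x^{q\alpha}\sum_\beta c_{\alpha\beta}x^\beta$. This takes
$O(q^n)$ multiplications, which is $O(\sqrt N)$ because $n$ is bounded.

Now let $n\geq n_0$. Write $a=a_1+\dots+a_8$ with nonnegative parts which
differ by at most one, and do the same for $b$. For every part $e$ we define
a space $U_e$ of forms of degree $e$. We also define a quotient $Q$ of $\cP_d$
and a group $\cG$.

If $n\geq2d^2$, take $U_e=\cP_e$, $Q=\cP_d$ and $\cG=GL_{n+1}$. The space
$U_e$ costs nothing if $e\leq1$. Otherwise $e\leq d/4$, and its monomials can
be computed with at most $N_e\leq2n^{d/4}\leq2\sqrt N$ multiplications, since
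$N\geq(n/d)^d\geq n^{d/2}$.

If $n<2d^2$, divide $x_0,\dots,x_n$ into eight groups of nearly equal size.
Let $U_e$ be spanned by the monomials of degree $e$ which involve at most two
groups. Let $Q$ be the quotient of $\cP_d$ by the span of the nonregular
monomials, and let $\cG$ be the group of invertible diagonal matrices. Two
groups contain at most $n/2$ variables. So all monomials of degree at most
$b$ in at most two groups can be computed with
$$
28\binom{\lfloor n/2\rfloor+b}{b}\leq28\sqrt N
$$
multiplications. They include bases of the $U_e$ and all powers $x_i^h$.

In both cases let $\Omega=\prod_iU_{a_i}\times\prod_iU_{b_i}$. For
$\omega\in\Omega$ let $A(\omega)$ be the product of the first eight components
and $B(\omega)$ the product of the last eight. Let $\mu(\omega,\omega')$ be the
class of $A(\omega)B(\omega')$ in $Q$. This map is $\cG$-equivariant.

Every pair of monomials of degrees $a$ and $b$ has the form
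$(A(\omega),B(\omega))$. In the first case this is obvious. In the second it
follows from Walker's alias argument~\cite{wa}. Suppose that $r\geq2$ groups
and $r$ parts remain, and let $e$ be one of these parts. The parts differ by
at most one. So the remaining monomial has degree at most $e$ in its lightest
group and at least $e$ in its heaviest group. Form a factor of degree $e$
from all of the lightest group and some of the heaviest, and continue with
$r-1$ groups and $r-1$ parts.

We apply Proposition~\ref{fill} over the algebraic closure of $\F$, with
$k=\lceil1000\,T\rceil$ and $\eta=1/200$. Let $C\neq Q$ be invariant. Since
$\cG$ contains the diagonal matrices, $C$ is spanned by monomials. Let $\Gamma$
be the set of regular monomials of degree $d$ outside $C$. These are linearly
independent in $Q/C$. If $n<2d^2$, they form a basis. If $n\geq2d^2$, then $C$
contains no squarefree monomial, because the orbit closure of such a monomial
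contains all products of $d$ linear forms. So $|\Gamma|\geq N/2$
by~\eqref{squarefree}. In both cases Proposition~\ref{cover} verifies the
hypothesis of Proposition~\ref{fill}.

Hence for some $s=O(T)$ the vectors $\mu(\omega_i,\omega_j)$ span $Q$ at a
generic point of $\Omega^s$. As $\Omega^s$ is an affine space and $\F$ is
infinite, we can choose this point over $\F$. Every $f\in\cP_d$ then has the
same class in $Q$ as a polynomial
\begin{equation}\label{bilinear}
\sum_{i=1}^sA(\omega_i)\sum_{j=1}^sc_{ij}B(\omega_j),\qquad c_{ij}\in\F.
\end{equation}
Once the spaces $U_e$ are available, \eqref{bilinear} takes at most $15s$
multiplications. This proves the upper bound for $n\geq2d^2$.

For $n<2d^2$ the difference between $f$ and~\eqref{bilinear} is
$\sum_{i=0}^nx_i^hf_i$ with $f_i\in\cP_{d-h}$. Since $n+1=O(T)$, there is an
absolute constant $K_1$ with
$$
M(n,d)\leq K_1T(n,d)+(n+1)M(n,d-h).
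$$
From $N_e\leq(n+1)N_{\lfloor e/2\rfloor}^2$ we get
$T(n,e)\leq2\sqrt{(n+1)N_e}$. Moreover
$$
N_{d-h}/N\leq(1+n/d)^{-h}\leq\exp(-\min(n,d)/26),
$$
and $\min(n,d)\geq\sqrt{n/2}$. For large $n_0$ it follows that
$(n+1)T(n,d-h)\leq T(n,d)/2$. Induction on $d$ finishes the proof, with any
$K\geq2K_1$ which covers the other two cases.
\end{proof}

We now ask whether the parameter count can be attained in a sharper sense.
The proof of the negative answer uses a standard notion from additive number
theory.

\begin{de}
A set $\Sigma$ of integers is a {\em $B_4$-set} if an equation
$s_1+\dots+s_4=s_1'+\dots+s_4'$ with terms in $\Sigma$ holds only when the two
sides are rearrangements of each other.
\end{de}

The next theorem holds for arbitrary linear spaces of polynomials, and in it
$N$ denotes the dimension of the space. It applies to $\cP_d$ whenever
$d\geq3$ and $N_d$ is large, because then $N_d\geq n^3/6$.

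\begin{theorem}\label{main2}
There are absolute constants $c>0$ and $N^*$ with the following property. Let
$\F$ have characteristic zero, and let $\cL\subset\F[x_1,\dots,x_n]$ be a
linear space of dimension $N\geq N^*$ with $n\leq N^{2/5}$. Then a generic
$f\in\cL$ satisfies
$$
M(f)\geq\Bigl(1+\frac c{\log N}\Bigr)\sqrt N.
$$
\end{theorem}

\begin{proof}
Extending the field cannot increase $M(f)$, so we may assume that $\F$ is
algebraically closed. Let $m$ be the least integer for which
$\{f\in\cL\mid M(f)\leq m\}$ is Zariski dense in $\cL$. A generic $f\in\cL$ has
$M(f)\geq m$. With $D$ as in~\eqref{phi} we have $N\leq D\leq(m+n+1)^2$. In
particular $m\geq\sqrt N/2$, and $m$ is large. Put
$$
\rho=D-N,\qquad l=\lfloor m/2\rfloor,\qquad
k=\lfloor10^{-6}m/\log_2m\rfloor.
$$
It suffices to prove $\rho\geq km/4$. Indeed, this gives
$(m+n+1)^2\geq N(1+c'/\log N)$ with an absolute $c'>0$, and $n+1$ is negligible
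compared with $\sqrt N/\log N$. So assume that $\rho<km/4$.

\medskip\noindent{\em Step 1: the Jacobian.}
Write $\cP=\cP_{2^m}$, so that $\cL\subset\cP$. Let $Z$ be an irreducible
component of $\Phi^{-1}(\cL)$ which dominates $\cL$, and let $z\in Z$ be
generic. By the minimality of $m$ no step of the program $z$ is redundant.
Thus $\dim V_j=n+j+1$, and the coefficients identify $\F^D$ with
$V_m\oplus\bigoplus_j(V_{j-1}\oplus V_{j-1})$. By the chain rule
$$
d\Phi_z(y,y_1,y_1',\dots,y_m,y_m')=y+\sum_{j=1}^m(g_jy_j+g_j'y_j'),
$$
where $g_j,g_j'\in\cP$ are the derivatives of the output with respect to $p_j$
and $q_j$. By Proposition~\ref{geometry}(a) the image of $d\Phi_z$ contains
$\cL$. So its kernel has dimension at most $\rho$.

Consider the $2(m-l)$ polynomials $g_j,g_j'$ with $j>l$. If $R$ is the space of
linear relations among them, then the kernel contains a copy of
$R\otimes V_l$. Hence $\dim R\leq2\rho/m<k/2$, and the span of these
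polynomials contains a subspace $G$ of dimension $l$. The image of $d\Phi_z$
contains $GV_l$. We conclude that
\begin{equation}\label{rank}
\dim(\cL+GV_l)\leq N+\rho\quad
\text{for some $G\subset\cP$ with $\dim G=l$.}
\end{equation}

\medskip\noindent{\em Step 2: the compactification.}
A generic $z\in Z$ determines the triples
$$
([p_j],[q_j],V_j)\in\PP(\cP)\times\PP(\cP)\times\mathrm{Grass}(n+j+1,\cP).
$$
Let $X_j$ be the closure of the set of all sequences formed by the first $j$
triples, with $X_0$ a point. Let $X_j'$ be obtained from $X_j$ by forgetting
$V_j$. These varieties are irreducible and projective, and the projections
$X_j\to X_j'\to X_{j-1}$ are onto. The relations
$$
p_j,q_j\in V_{j-1},\qquad V_{j-1}\subset V_j,\qquad p_jq_j\in V_j
$$
are closed, so they hold everywhere on $X_j$. The inequality in~\eqref{rank} is
a closed condition on $(V_l,G)$, and $G$ ranges over a Grassmannian. By
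Proposition~\ref{geometry}(d), statement~\eqref{rank} holds at {\em every}
point of $X_l$.

Generically $V_j$ is determined by the other data, so $\dim X_j'=\dim X_j$. Put
$$
c_j=2(n+j-1)-(\dim X_j-\dim X_{j-1}).
$$
By Proposition~\ref{geometry}(b) every fiber of $X_j'\to X_{j-1}$ is a closed
subset of $\PP(V_{j-1})\times\PP(V_{j-1})$ of codimension at most $c_j$. In
particular $c_j\geq0$. The spaces $V_m$ cover a dense subset of $\cL$, so
$N\leq\dim X_m+n+m+1$. This gives $\sum c_j\leq\rho$. Call $j$ {\em good} if
$c_j<k$. Fewer than $m/4$ indices fail to be good.

\medskip\noindent{\em Step 3: forcing orders of vanishing.}
Put $u=400k$ and fix any point of $X_{2u}$. We will extend it, one index at a
time, to a point of $X_l$ which violates~\eqref{rank}. At least $m/5$ good
indices $j$ with $2u<j\leq l$ are available. At an index which we do not use,
we extend arbitrarily.

Choose a substitution $x_i\mapsto t^{e_i}$ which is injective on
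$\cP_{2^{m+1}}$. Choose $t_0\in\F$ at which the Wronskians of the images of
$\cL$ and $V_{2u}$ do not vanish. For nonzero $f\in\cP_{2^{m+1}}$ let $v(f)$ be
the order of its image at $t_0$. For a subspace $V$ let $v(V)$ be the set of
orders of its nonzero elements. Then $|v(V)|=\dim V$, and
$$
v(\cL)=\{0,\dots,N-1\},\qquad v(V_{2u})\supset\{0,\dots,2u\}.
$$
Let $S$ denote $v(V_j)$ for the last index $j$ reached so far. This set only
grows during the construction.

Suppose that the next index $j$ is good, and let $s_1<\dots<s_k$ and
$s_1'<\dots<s_k'$ lie in $S$. Choose $f_i,f_i'\in V_{j-1}$ of orders
$s_i,s_i'$. Consider the pairs of nonzero vectors which represent points of
the fiber of $X_j'$ over our point. Their closure is a cone of codimension
less than $k$ in $V_{j-1}\oplus V_{j-1}$. By Proposition~\ref{geometry}(c) it
contains a nonzero pair
$$
(p_j,q_j)=\Bigl(\sum_i\theta_if_i,\ \sum_i\theta_if_i'\Bigr).
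$$
Both components are nonzero, so this pair represents a point of the fiber.
Lift it to $X_j$. If $i$ is least with $\theta_i\neq0$, then
$v(p_jq_j)=s_i+s_i'$, and this number now lies in $S$. We have no control over
$i$. But we may repeat the move as long as $k$ positions remain which have not
been obtained. This proves the following rule.

\begin{quote}
$(*)$ Given $s_1<\dots<s_r$ and $s_1'<\dots<s_r'$ in $S$, we can use at most
$r$ good indices to put $s_i+s_i'$ into $S$ for all but at most $k$ values
of $i$.
\end{quote}

\noindent{\em Step 4: a $B_4$-set of large orders.}
Put $\tau=\lceil\log_2N\rceil$ and $\lambda=\lceil20\log_2m\rceil$. Since
$m^2/2\leq N\leq4m^2$, we have $2^\tau\geq u$ and
$\tau+\lambda\leq23\log_2m$.

We first arrange that $S$ contains $u$ odd multiples of $2^e$ for each
$e<\tau+\lambda$. This is already true for $e=0$. Assume it for $e$. Doubling
by $(*)$ gives $u-k$ odd multiples $s_1<s_2<\cdots$ of $2^{e+1}$. Doubling
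again gives $u-2k$ multiples $s_1'<s_2'<\cdots$ of $2^{e+2}$. Apply $(*)$ to
the pairs $(s_i,s_i')$ and then to the pairs $(s_{i+1},s_i')$, with
$i\leq u-2k$. All these sums are distinct odd multiples of $2^{e+1}$, and we
obtain at least $2(u-3k)\geq u$ of them. The passage from $e$ to $e+1$ uses at
most $4u$ good indices.

Next we choose words $\xi_0,\dots,\xi_{u-1}\in\{0,1\}^\lambda$. Call a
nonnegative integer $z_i$ {\em admissible for $i$} if
$z_i\equiv i\pmod{2^\tau}$ and its binary digits in positions
$\tau,\dots,\tau+\lambda-1$ differ from $\xi_i$ in at most $\lambda/200$ places.
We claim that the words can be chosen so that all admissible integers are at
least $2^\tau$, and so that admissible integers for distinct indices always
form a $B_4$-set.

To see this, choose the words independently and uniformly. By the entropy
bound there are at most $2^{\lambda/20}$ sets of at most $\lambda/200$ wrong
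places. Fix a nontrivial equation between two sums of four terms $z_i$, and
fix the wrong places for each index in it. Some $z_i$ has a net coefficient of
absolute value between $1$ and $4$, and its $\lambda$ digits are uniformly
distributed. So the equation holds modulo $2^{\tau+\lambda}$ with probability
at most $4\cdot2^{-\lambda}$. Likewise, for a fixed index and fixed wrong
places, all $\lambda$ digits vanish with probability $2^{-\lambda}$. The total
probability of failure is at most
$$
5\,(u\,2^{\lambda/20})^8\,2^{-\lambda}\leq5m^{-4}<1,
$$
which proves the claim.

Now start with $z_i=i\in S$ for $0\leq i<u$, and treat the positions
$e=\tau,\dots,\tau+\lambda-1$ in increasing order. List the $z_i$ whose digit in
position $e$ is wrong, in increasing order. Use $(*)$ to add odd multiples of
$2^e$ to them, and replace $z_i$ by the sum whenever the sum has been
obtained. This corrects position $e$ for all but at most $k$ indices. It does
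not change lower digits, so in particular the $z_i$ stay distinct.

At the end there are at most $k\lambda=u\lambda/400$ wrong digits in total.
Hence at least $u/2$ of the $z_i$ are admissible. The whole construction uses
at most $5u(\tau+\lambda)<m/5$ good indices. We have thus reached a point of
$X_l$ at which $v(V_l)$ contains a $B_4$-set $\Sigma$ with $|\Sigma|=200k$ and
$\min\Sigma\geq N$.

\medskip\noindent{\em Step 5: the contradiction.}
Take $G$ as in~\eqref{rank} at this point and let $\Gamma=v(G)$, so that
$|\Gamma|=l$. The sumset $\Gamma+\Sigma$ is contained in $v(GV_l)$ and is
disjoint from $v(\cL)$. Therefore
$$
|\Gamma+\Sigma|\leq\rho<km/4.
$$
Form a bipartite graph with left side $\Gamma$ and right side $\Gamma+\Sigma$,
joining $\gamma$ to $\gamma+s$ by an edge labeled $s\in\Sigma$. It has $200kl$
edges. Repeatedly delete left vertices of degree less than $100k$ and right
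vertices of degree less than $4$. This removes at most $100kl+km<200kl$ edges,
so a nonempty graph remains.

Fix a remaining left vertex $\gamma$. At least $100k(100k-2)$ walks of length
four start at $\gamma$ and have distinct labels $s_1,\dots,s_4$. Such a walk
ends at $\gamma+s_1-s_2+s_3-s_4\in\Gamma$. Since $\Sigma$ is a $B_4$-set, the
endpoint determines the sets $\{s_1,s_3\}$ and $\{s_2,s_4\}$. So at most four
of these walks share an endpoint, and $100k(100k-2)\leq4l$. This is false for
large $m$, because $k\asymp m/\log m$.
\end{proof}

We close by returning to the results quoted in the introduction. Let $d(m)$ be
the largest integer such that every complex polynomial in one variable of
degree at most $d(m)$ can be computed with $m$ multiplications. This number is
studied in~\cite{jl}, where the dimension formula gives $d(m)<m^2$ for
$m\geq3$. Theorem~\ref{main2} shows that, for some absolute $c>0$ and all
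large $d$ and $m$,
$$
M(1,d)\geq\sqrt d+\frac{c\sqrt d}{\log d},\qquad
d(m)\leq m^2-\frac{c\,m^2}{\log m}.
$$
So the bound of Paterson and Stockmeyer cannot be attained, even up to an
additive error $O(d^{1/2-\varepsilon})$.

To compare Theorem~\ref{main} with Lovett's bound we have to estimate
$R(n)=N_d/N_b^2$, since $T=\sqrt N\,(1+\sqrt{R(n)})$. If $d$ is even, then
$R(n)\leq1$. If $d=2b+1$, then
$$
R(n)=\prod_{i=1}^n\frac{i^2+2bi+i}{i^2+2bi+b^2}.
$$
This product starts at $R(0)=1$, does not increase up to $n=b^2$, and increases
afterwards. For $n\geq d^2$ we have $N_e\asymp n^e/e!$ for all $e\leq d$, and
hence $R(n)\asymp n\,(b!)^2/d!\asymp n/(2^d\sqrt d)$. In particular $R(n)=O(1)$
for $n\leq d^2$. Over every infinite field we therefore have
$$
M(n,d)\asymp
\begin{cases}
\sqrt{\dbinom{n+d}{d}}&\text{if $d\geq2$ is even},\\[4mm]
\sqrt{\dbinom{n+d}{d}\Bigl(1+\dfrac n{2^d\sqrt d}\Bigr)}
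&\text{if $d\geq3$ is odd}.
\end{cases}
$$
Thus Lovett's factor $(nd)^{O(1)}$ can be replaced by a constant precisely when
$d$ is even or $n=O(2^d\sqrt d)$.

\end{document}
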